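# Coarse geometry of big mapping class groups without tameness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which infinite-type surfaces have a CB generated mapping class group, and which have a coarsely bounded one, with no tameness hypothesis. The criteria involve Grothendieck groups of clopen sets of ends, and we show that every countable abelian group occurs as such a group. Consequently every countable abelian group, in particular $\mathbb Z^d$, is coarsely equivalent to a big mapping class group. We also correct the statement that a locally CB mapping class group of a surface with a unique maximal end is CB generated.

## 1. Introduction

Let $\Sigma$ be a connected orientable surface of infinite type without boundary. Let $E$ be its space of ends and $G=\mathrm{Map}(\Sigma)$. Homeomorphisms between sets of ends are always required to match up the nonplanar ends. A *copy* of a clopen set is a clopen set homeomorphic to it. "CB" means coarsely bounded in the sense of Rosendal [Ro].

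### Previous results

Mann and Rafi [MR, Theorem 1.4] classified the surfaces for which $G$ is locally CB. For *tame* surfaces they proved two further theorems [MR, Theorems 1.6 and 1.7].

* A locally CB, non-CB group $G$ is CB generated if and only if $E$ has finite rank and is not of limit type.
* $G$ is CB if and only if the genus is $0$ or $\infty$ and $E$ is self-similar or telescoping. This also holds whenever $E$ is countable.

Jiménez Rolland and Morales [JM] treated surfaces with a unique maximal end without assuming tameness. They showed that such a locally CB group is CB exactly when the genus is $0$ or $\infty$. Their Theorem 1.5 asserts that it is always CB generated.

Finer results assume that every end is stable. In that case a CB generated group $G$ is CB or has infinite asymptotic dimension [GRV, KS], and it is hyperbolic or has infinite coarse rank [BQR, BV].

### Definitions

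Let $O$ be an open subset of an end space. Let $M(O)$ be the commutative monoid of homeomorphism types of finite disjoint unions of compact open subsets of $O$. Let $K_0(O)$ be its Grothendieck group. Write $a\le b$ if $b=a+c$ for some $c\in M(O)$.

We call $O$ *cocompact* if there is $w\in M(O)$ such that every $a\in M(O)$ satisfies $a\le kw$ for some $k$. We call $w$ *universal* if $a\le w$ for all $a$.

For $x\in E$, let $O(x)$ be the union of the clopen sets $U\subset E$ such that every neighborhood of $x$ contains a copy of $U$ missing $x$.

A *frame* is a clopen partition $E=A_1\sqcup\dots\sqcup A_n$ with points $x_i\in A_i$ such that, writing $O_i=O(x_i)$ and $\hat O_i=O_i\cup\{x_i\}$,
$$A_i\subset \hat O_i,\qquad x_i\notin O_j\quad (j\ne i).$$
A frame exists whenever $G$ is locally CB, and the $x_i$ are maximal ends (Lemma 2.2). Put $O_I=\bigcup_{i\in I}O_i$.

The *flux group* $\mathcal F$ is the quotient of $\bigoplus_{i\ne j}K_0(O_i\cap O_j)$ by the relations
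$$[U]_{ij}+[U]_{ji}=0,\qquad [U]_{ij}+[U]_{jk}+[U]_{ki}=0,$$
imposed whenever all terms are defined. Thus $\mathcal F=0$ if $n=1$, and $\mathcal F=K_0(O_1\cap O_2)$ if $n=2$.

If $x_i$ is planar, then $\hat O_i$ is an open set of planar ends. Filling them in gives a surface $\Sigma\cup\hat O_i$.

### New results

**Theorem A.** Suppose $G$ is locally CB, and fix any frame. Then $G$ is CB generated if and only if the following three conditions hold.

* **(a)** $O_I\cap O_J$ is cocompact for every partition $\{1,\dots,n\}=I\sqcup J$.
* **(b)** $\mathcal F$ is finitely generated.
* **(c)** Whenever $x_i$ is planar and $\Sigma\cup\hat O_i$ is not simply connected, $O_i$ is cocompact and $K_0(O_i)$ is finitely generated.

CB generated Polish groups are locally CB, so this settles CB generation for all $\Sigma$.

Call $\Sigma$ *bipolar* if:

* it has a frame with $n=2$ and $O_1=O_2=E\setminus\{x_1,x_2\}=:O$;
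* $M(O)$ has a universal element;
* $\Sigma$ is planar, or $O$ contains a nonplanar end.

**Theorem B.** $G$ is CB if and only if either $E$ is self-similar and the genus is $0$ or $\infty$, or $\Sigma$ is bipolar and $K_0(O)$ is finite. For every bipolar surface, $G$ is coarsely equivalent to the discrete group $K_0(O)$.

**Corollary C.** Suppose $\Sigma$ has a unique maximal end $x$ and $G$ is locally CB. Then $G$ is CB generated if and only if the genus is $0$ or $\infty$, or $K_0(E\setminus\{x\})$ is finitely generated.

**Theorem D.** Let $\Gamma$ be a nontrivial countable abelian group.

1. There is a planar surface $\Sigma_\Gamma$ whose mapping class group is locally CB and coarsely equivalent to $\Gamma$. It is neither self-similar nor telescoping, has finite rank, and is not of limit type.
2. For each finite $g\ge1$ there is a surface of genus $g$ with a unique maximal end whose mapping class group is locally CB, and is CB generated if and only if $\Gamma$ is finitely generated.

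Taking $\Gamma=\mathbb Q$ and $\Gamma=\mathbb Z/2$ in (1) shows that both Mann–Rafi criteria fail without tameness. Taking $\Gamma=\mathbb Z^d$ gives big mapping class groups quasi-isometric to $\mathbb Z^d$. So every finite asymptotic dimension occurs, and both dichotomies for stable surfaces fail without stability.

Taking $\Gamma=\mathbb Q$ in (2) shows that **[JM, Theorem 1.5] is false as stated**. Corollary C is the corrected form. The proof in [JM] uses its Lemma 6.1, attributed there to [MR, Observation 6.9]. That lemma says that a basic open subgroup and finitely many Dehn twists generate a group containing all finitely supported classes. In our example, the disk pushes of Section 4 contradict it. We use no result from [MR, Section 6].

## 2. Preliminaries

We use the classification of surfaces [Ri] freely. For a compact subsurface $K$, let $V_K$ be the group of classes with a representative that is the identity on $K$. These open subgroups form a basis at the identity.

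We use three facts about Polish groups from [Ro].

* A set is CB if and only if, for every identity neighborhood $V$, it lies in $(FV)^k$ for some finite set $F$ and some $k$.
* CB generated groups are locally CB (Theorem 1.2).
* The quotient map by a closed normal CB subgroup is a coarse equivalence (Proposition 4.37).

A group is *finitely generated over* a subgroup $L$ if it is generated by $L$ and a finite set. It has *property (F)* if it is finitely generated over every open subgroup. By the first two facts, $G$ is CB generated if and only if it is locally CB and has (F).

Schreier rewriting shows that (F) passes to open subgroups of finite index. It also shows that a subset of such a subgroup is CB in the subgroup if and only if it is CB in the whole group.

A clopen set is *self-similar* if every finite clopen partition of it has a piece containing a copy of it. We use the following results of [MR], none of which assumes tameness.

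* **(M1)** If $G$ is locally CB, then $E$ is a finite disjoint union of self-similar clopen sets (Proposition 5.4; see also Theorem 1.4).
* **(M2)** If $E$ is self-similar and the genus is $0$ or $\infty$, then $G$ is CB (Proposition 3.1).
* **(M3)** If $G$ is CB, then every connected finite-type subsurface is moved off itself by some homeomorphism (Theorem 1.9). In particular the genus is $0$ or $\infty$.

The next lemma is the shift argument of [MR].

**Lemma 2.1.**

1. Every copy in $E$ of a clopen set contained in $O(x)$ lies in $O(x)$. Every element of $M(O(x))$ is represented by a clopen set in any punctured neighborhood of $x$.
2. Any two clopen neighborhoods $B,B'$ of $x$ contained in $O(x)\cup\{x\}$ are homeomorphic by a map fixing $x$.

*Proof.* The property defining $O(x)$ passes to clopen subsets and to copies. It passes to finite disjoint unions, by placing the copies in successively smaller neighborhoods. Compactness gives (1).

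For (2), choose disjoint copies $U_1,U_2,\dots$ of $U_0=B\setminus B'$ in $(B\cap B')\setminus\{x\}$ converging to $x$. Shifting $U_k$ to $U_{k+1}$ gives $B\cong B\cap B'$. Likewise $B'\cong B\cap B'$. ∎

Recall that $y\preceq x$ means that every neighborhood of $x$ contains a copy of a neighborhood of $y$.

**Lemma 2.2.** If $G$ is locally CB, a frame exists. In any frame the $x_i$ are maximal, and $\mathrm{Homeo}(E)$ permutes the open sets $\hat O_i$.

*Proof.* Let $A$ be self-similar. By compactness, some $x\in A$ has a copy of $A$ in each of its neighborhoods. Let $N\subset A$ be a neighborhood of $x$, and let $f:A\to N$ be an embedding with clopen image. If $f(y)=x$ for some $y\neq x$, precompose $f$ with an embedding of $A$ into a neighborhood of $x$ missing $y$. So we may assume that $f(A\setminus\{x\})$ misses $x$. Hence $A\subset O(x)\cup\{x\}$.

By (M1) there is therefore a clopen partition with $x_i\in A_i\subset\hat O_i$. Take one with $n$ minimal. If $x_i\in O_j$ with $j\ne i$, then $A_i\subset O_j$ by Lemma 2.1, and $A_i$ could be merged into $A_j$. So the partition is a frame.

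Suppose $x_i\preceq y$. If $y\in O_j$, then $x_i\in O_j$, so $j=i$ and $y\preceq x_i$. If $y=x_j$ with $j\ne i$, an embedding of a neighborhood of $x_i$ into $A_j$ must send $x_i$ to $x_j$, so again $y\preceq x_i$.

Finally, each $O_i$ is invariant. The points $x_i$ with $x_i\notin O_i$ form the invariant set $E\setminus\bigcup_jO_j$, and $gx_i=x_j$ implies $O_i=O_j$. ∎

Given a frame, let $\mathcal H\le\mathrm{Homeo}(E)$ be the subgroup preserving every $\hat O_i$. Let $G_0\le G$ be its preimage. Both are open and of finite index. Put
$$Y_i=E\setminus\bigcup_{j\neq i}\hat O_j .$$
These compact sets are permuted by $\mathrm{Homeo}(E)$, and $x_i\in Y_i\subset A_i$. If $x_i\in O_i$, then $Y_i$ is infinite by Lemma 2.1(1).

A *block* is a connected orientable surface whose boundary is one circle. Its mapping class group is taken relative to the boundary. A block $D$ is *standard at $x$* if its end set is a clopen neighborhood of $x$ in $O(x)\cup\{x\}$, and $D$ is planar when $x$ is planar. By Lemma 2.1, all standard blocks at $x$ are homeomorphic by maps fixing $x$.

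Given a frame, we can write
$$\Sigma=\Pi\cup D_0\cup D_1\cup\dots\cup D_n. \tag{1}$$
Here $\Pi$ is compact, connected and planar, and $D_i$ is standard at $x_i$ with end set $A_i$ for $i\ge1$. The block $D_0$ is present only when the genus is finite and positive. It is then compact and carries all the genus.

## 3. Homeomorphisms of the end space

Fix a frame. Let $\mathcal X$ be the set of clopen partitions $B=(B_1,\dots,B_n)$ of $E$ with $B_i\subset\hat O_i$. Necessarily $x_i\in B_i$. For countable $E$, such partitions are used in [DHL].

By Lemma 2.1(2), $\mathcal H$ acts transitively on $\mathcal X$. The stabilizer of $A=(A_i)$ is $H=\prod_i\mathrm{Homeo}(A_i)$. Define
$$\varphi(B,B')=\sum_{i\ne j}[B_i\cap B'_j]_{ij}\in\mathcal F .$$
This function is $\mathcal H$-invariant. Cutting $E$ into the sets $B_i\cap B'_j\cap B''_k$ shows that $\varphi(B,B'')=\varphi(B,B')+\varphi(B',B'')$. Hence
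$$\Phi(g)=\varphi(B,gB)$$
is a homomorphism $\mathcal H\to\mathcal F$, independent of $B$, and it vanishes on $H$.

The map $\Phi$ is onto, because moving a copy of $U\subset O_i\cap O_j$ from $A_i$ to $A_j$ realizes $[U]_{ij}$. We also regard $\Phi$ as defined on $G_0$.

A *swap* is an involution that exchanges two disjoint clopen sets contained in $\bigcup_iO_i$ and fixes everything else. Swaps generate a normal subgroup $N$ of $\mathcal H$. Passing through a third, disjoint copy gives the following.

> $(*)$ Let $B\subset\hat O_i$ be a clopen neighborhood of $x_i$. Any homeomorphism between two clopen subsets of $B$ missing $x_i$ extends to a product of two swaps supported in $B$.

**Lemma 3.1.** $\mathrm{Homeo}(A_i)$ has (F).

*Proof.* Write $x=x_i$. Let $V$ be the subgroup preserving each piece of a finite clopen partition of $A_i$. Let $Q_0$ be the piece containing $x$, and put $P=A_i\setminus Q_0$.

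Let $s$ swap $P$ with a copy $P'\subset Q_0\setminus\{x\}$. For each piece $Q$ meeting the orbit of $x$, choose $f_Q$ with $f_Qx\in Q$. Let $L$ be generated by $V$, $s$ and the $f_Q$. We show that every $g\in\mathrm{Homeo}(A_i)$ lies in $L$.

Two points of one orbit lying in the same piece are exchanged by an element of $V$. So we may assume $gx=x$. Choose disjoint copies $P_1,P_2$ of $P$ in $Q_0\setminus(\{x\}\cup P'\cup gP)$.

A $V$-conjugate of $s$ swaps $P$ with $P_1$. Hence $L$ contains every homeomorphism that is the identity on $P_1$. Two swaps through $P_2$ now give $\ell\in L$ such that $\ell g$ is the identity on $P$. Then $\ell g\in V$. ∎

**Proposition 3.2.** If (a) and (b) hold, then $\mathrm{Homeo}(E)$ is finitely generated over $H$.

*Proof.* **Step 1: obtaining all swaps.** For each partition $I\sqcup J$, take an element witnessing (a). Cut it into pieces, each lying in some $O_i\cap O_j$ with $i\in I$ and $j\in J$. Let $W_{ij}\subset A_i$ represent the sum of all the pieces assigned to $(i,j)$.

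Choose $t_{ij}\in\mathcal H$ taking $A$ to the partition obtained by moving $W_{ij}$ into $A_j$. The group $L$ generated by $H$ and the $t_{ij}$ contains every homeomorphism supported in some $A_j\cup W_{ij}$. We claim that $N\le L$.

Let $\sigma$ be a swap, and let $y$ be a point in its support, with $y\in A_k$ and $\sigma y\in A_l$. By compactness it suffices to treat the restriction of $\sigma$ to $U\cup\sigma U$, for every clopen $U$ inside a small neighborhood of $y$. If $k=l$, this restriction lies in $H$. Assume $k\ne l$.

Form a graph on $\{i:y\in O_i\}$ by joining $i$ and $j$ when a neighborhood of $y$ has a copy in $W_{ij}$ or $W_{ji}$. By construction, an edge crosses every cut, so the graph is connected. Take a simple path $k=i_0,\dots,i_r=l$.

For small $U$, choose copies $U_s\subset A_{i_s}$ with $U_0=U$ and $U_r=\sigma U$, identified with one another compatibly with $\sigma$. By $(*)$, the swap of two consecutive copies is $H$-conjugate to a map supported in some $A_j\cup W_{ij}$. So it lies in $L$. These swaps generate a symmetric group containing the required swap. This proves the claim.

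**Step 2: an action of $\mathcal F$ on $\mathcal X/N$.** For $a\in M(O_i\cap O_j)$, let $\tau_{ij}(a)$ move a clopen set of type $a$ from $B_i$ to $B_j$. Such a set exists, and it misses $x_i$ because it lies in $O_j$. By $(*)$, the result is well defined modulo $N$. So $\tau_{ij}(a)$ is an $\mathcal H$-equivariant self-map of $\mathcal X/N$.

Choosing disjoint copies shows that these maps commute and are additive in $a$. Moving one copy repeatedly shows that they satisfy the relations of $\mathcal F$. So $\mathcal F$ acts on $\mathcal X/N$. The action is transitive, since one passes from $B$ to $B'$ by moving the sets $B_i\cap B_j'$.

**Step 3.** For each of finitely many generators of $\mathcal F$, adjoin to $L$ an element of $\mathcal H$ that has the same effect on the class of $A$. The two actions commute, so the enlarged group is transitive on $\mathcal X/N$. It contains $N$ and $H$, so it equals $\mathcal H$. Finally, $\mathcal H$ has finite index. ∎

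## 4. Necessity in Theorem A

Assume $G$ is CB generated, so that $G_0$ has (F). Suppose a crossed homomorphism from $G_0$ to a $G_0$-module vanishes on an open subgroup. Then (F) implies that its values lie in a finitely generated submodule. Applying this to $\Phi$ gives (b).

Write $C_c(O)$ for the module of compactly supported, locally constant, integer-valued functions on $O$. Suppose $O$ is open and invariant, and $C_c(O)$ is a finitely generated $G_0$-module. Then $O$ is cocompact, because the translates of the supports of the generators cover $O$. Also $K_0(O)$ is finitely generated, because $1_U\mapsto[U]$ is an invariant surjection.

**Proof of (a).** Put $A_I=\bigcup_{i\in I}A_i$. The crossed homomorphism $g\mapsto 1_{gA_I}-1_{A_I}$ takes values in $C_c(O_I\cap O_J)$ and vanishes on an open subgroup.

Let $U\subset A_i\cap O_j$ be clopen in $E$, with $i$ and $j$ on opposite sides of the partition. Moving $U$ into $A_j$ produces the value $\pm1_U$. These functions span $C_c(O_I\cap O_J)$. So this module is finitely generated, and (a) follows.

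**Proof of (c).** If $x_i\in O_i$, Lemma 2.1 gives $a+[A_i]=[A_i]$ for all $a\in M(O_i)$, and (c) is immediate.

Assume $x_i\notin O_i$, so that $G_0$ fixes $x_i$. Put $Z=Y_i\setminus\{x_i\}$ and $J=\{j:j\ne i\}$. There is an exact sequence of modules
$$0\to C_c(O_i\cap O_J)\to C_c(O_i)\to C_c(Z)\to0 .$$
The first term is finitely generated, so it suffices to show that $C_c(Z)$ is.

Let $\Lambda=H_1(\Sigma\cup\hat O_i;\mathbb Z)$. This is a nonzero free abelian group. The set $\Delta=D_i\cup A_i$ is a closed disk containing $Y_i$ in its interior. For $y\in Y_i$, let $\rho_y$ be a path in $\Delta$ from $x_i$ to $y$. For $g\in G_0$ put
$$c_g(y)=[\,g(\rho_{g^{-1}y})-\rho_y\,]\in\Lambda .$$
This does not depend on the paths. It depends only on the isotopy class of $g$, since an isotopy of $\Sigma$ extends over the ends and is stationary there.

The function $c_g$ is locally constant and vanishes at $x_i$, so $c_g\in C_c(Z)\otimes\Lambda$. We have
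$$c_{gh}(y)=c_g(y)+g_*c_h(g^{-1}y),$$
and $c_g=0$ whenever $g$ preserves $D_i$. Hence there is a finitely generated submodule $\mathcal C\subset C_c(Z)$ such that $c_g\in\mathcal C\otimes\Lambda$ for all $g$.

Choose $\gamma\in\Lambda$ and a homomorphism $\lambda:\Lambda\to\mathbb Z$ with $\lambda(\gamma)=1$. Let $U\subset A_i\setminus\{x_i\}$ be compact and open. Choose a disk $\Delta'\subset\Delta$ with boundary in $\Sigma$ and $\Delta'\cap E=U$.

Push $\Delta'$ once around a loop that represents $\gamma$ and avoids the other ends. This gives a compactly supported class $g$ with $c_g=1_{U\cap Z}\otimes\gamma$. Applying $\lambda$ gives $1_{U\cap Z}\in\mathcal C$. Thus $\mathcal C=C_c(Z)$. ∎

## 5. Sufficiency in Theorem A

In this section $S$ denotes $\Sigma$ or a block. Mapping classes of subsurfaces are extended by the identity. The first lemma uses the genus flux of [APV].

**Lemma 5.1.** Let $L\le\mathrm{Map}(S)$ be an open subgroup containing all Dehn twists. If the homeomorphism group of the end space is finitely generated over the image of $L$, then $\mathrm{Map}(S)$ is finitely generated over $L$.

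*Proof.* It suffices to generate all pure classes (those fixing every end) using $L$ and finitely many further elements. Choose a compact connected $K\supset\partial S$ with $V_K\le L$, whose complementary pieces are noncompact blocks $S_1,\dots,S_k$.

For pure $g$, choose another such subsurface $K'$ containing a neighborhood of $K\cup gK$. Put
$$d_j(g)=\operatorname{genus}(K'\cap gS_j)-\operatorname{genus}(K'\cap S_j).$$
The blocks $S_j$ and $gS_j$ contain the same complementary blocks of $K'$. So $d_j$ is independent of $K'$, and $d=(d_j)$ is a homomorphism to $\mathbb Z^k$.

If $d(g)=0$, then $g|_K$ extends to a homeomorphism $h$ of $K'$ fixing $\partial K'$. This $h$ is a product of Dehn twists, and $h^{-1}g\in V_K$. Thus $\ker d\le L$, and the image of $d$ is finitely generated. ∎

### Lassos

Suppose $S=\Pi\cup D_1\cup\dots\cup D_m$, where the $D_k$ are disjoint blocks glued to boundary circles of a compact connected planar surface $\Pi$. Fix points $p_k\in\partial D_k$.

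A *lasso* in $D_k$ is a simple closed curve in its interior, possibly inessential, together with a *tether*. The tether is a simple arc from $p_k$ to the curve, meeting the curve and $\partial D_k$ only at its endpoints.

Let $a$ and $b$ be lassos in $D_k$ and $D_l$, with $k\neq l$. Let $\eta$ be a properly embedded arc in $\Pi$ from $p_k$ to $p_l$. Write $a\#b$ for the band sum of the two curves along the tethers and $\eta$. The group $\mathrm{Map}(\Pi)$ is finitely generated and acts transitively on the choices of $\eta$.

**Lemma 5.2.** Every Dehn twist of $S$ lies in the group generated by the twists inside the $D_k$ and the twists $T_{a\#b}$.

*Proof.* Each twist is supported in some $S'=\Pi\cup\bigcup_kD'_k$, where $D_k'\subset D_k$ is compact, connected and contains $\partial D_k$. We show that the listed twists lying in $S'$ generate $\mathrm{Map}(S')$. We induct on the number of *holes*, meaning boundary circles of the $D'_k$ other than the $\partial D_k$.

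With no holes, $S'$ has at most one boundary circle, and the Lickorish twists generate [FM, Section 4.4]. Order the handles so that those in each $D_k'$ are consecutive. Each Lickorish curve lies in one handle or is a band sum of meridians of consecutive handles. So it is of a listed kind.

Now let $\beta$ be a hole of $D_k'$, and cap it with a disk to obtain $S''$. Listed curves in $S''$ can be moved off the disk. So by induction our group surjects onto $\mathrm{Map}(S'')$.

By the Birman exact sequence [FM, Section 4.2], the kernel is generated by $T_\beta$ and the pushes of the disk along generators of $\pi_1(S'')$. We may take generators of two kinds:

* loops in the capped $D'_k$;
* loops that run to $p_k$, along an arc $\eta$, and around a lasso $b$ in another $D_l'$.

Pushes of the first kind are supported in $D'_k$. A push of the second kind equals $(T_{a\#b}T_b^{-1})^{\pm1}$ up to a power of $T_\beta$, where $a$ is a lasso parallel to $\beta$. ∎

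Three lassos $a,a',a''$ in a block $D$ form a *triple* if:

* their curves bound a pair of pants;
* the tether of $a''$ meets the pants only at its endpoint;
* the other two tethers extend that tether by two arcs in the pants, disjoint except at their initial point.

A set of lassos is *saturated* if it is invariant under the homeomorphisms of $D$ fixing $\partial D$, and contains the third member of a triple whenever it contains two. Call $D$ *finitely spanned* if some finite set of lassos lies in no proper saturated set.

**Lemma 5.3.** Suppose $L\le\mathrm{Map}(S)$ contains $\mathrm{Map}(D_k)$ and $\mathrm{Map}(D_l)$. For fixed $\eta$ and $b$, the set $\{a:T_{a\#b}\in L\}$ is saturated.

*Proof.* Invariance follows by conjugation. For a triple, the curves $a,a',b,a''\#b$ bound a four-holed sphere. After possibly interchanging $a$ and $a'$, the lantern relation reads
$$T_aT_{a'}T_bT_{a''\#b}=T_{a''}T_{a\#b}T_{a'\#b}.$$
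The twists $T_a,T_{a'},T_{a''},T_b$ lie in $L$. So if two of the other three twists lie in $L$, the third does too. ∎

We now describe the orbits of lassos. The nonseparating lassos in a block form one orbit, and so do the boundary-parallel ones. A separating lasso $a$ cuts off a block $D_a$ disjoint from $\partial D$.

Suppose $D$ is standard at $x$. Call $a$ *small* if it is separating and $x$ is not an end of $D_a$. By Lemma 2.1(2), the orbit of a small lasso is determined by the homeomorphism type of $D_a$. A separating lasso that is not small forms a triple with a small lasso and a boundary-parallel lasso. Therefore:

> $(**)$ In a standard block, a saturated set containing the nonseparating, small and boundary-parallel lassos contains all lassos.

**Lemma 5.4.** A block of positive (possibly infinite) genus is finitely spanned. A planar standard block at $x$ is finitely spanned if $O(x)$ is cocompact and $K_0(O(x))$ is finitely generated.

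*Proof.* In positive genus, each separating lasso $a$ forms a triple with two nonseparating ones. To see this, place the pants on a side of $a$ that has genus. So one nonseparating lasso suffices.

In the planar case, orbits of small lassos correspond to elements of $M(O(x))$, and each sum in this monoid is realized by a triple. Let $w$ witness cocompactness, and let $u_1,\dots,u_r\in M(O(x))$ generate $K_0(O(x))$.

Consider a saturated set containing a boundary-parallel lasso and small lassos of types $0,w,u_1,\dots,u_r$. The types of its small lassos form a submonoid $M'$, and $v,u+v\in M'$ implies $u\in M'$.

For any $u\in M(O(x))$ there is an equation $u+p+c=q+c$ with $p,q\in M'$. Adding to both sides, we may assume $c=kw$. Hence $u\in M'$. Now apply $(**)$. ∎

**Lemma 5.5.** For each standard block $D$ in the decomposition (1), $\mathrm{Map}(D)$ has (F).

*Proof.* Let $D$ be standard at $x$, and let $V\le\mathrm{Map}(D)$ be open. Choose a block $B_1$ in the interior of $D$, standard at $x$, with $\mathrm{Map}(B_1)\le V$. Write $D=P\cup B_1\cup B_2$, where $P$ is a pair of pants and $B_2$ is a block.

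Since $B_1\cong D$, we can likewise write $B_1=P'\cup B_3\cup B_2'$, with $B_3$ standard at $x$ and $B_2'\cong B_2$. From the base point of $B_1$, choose an arc $\eta\subset P$ to that of $B_2$, and an arc $\eta'\subset P'$ to that of $B_3$.

Let $B_4$ be a regular neighborhood of $B_2\cup\eta\cup\eta'\cup B_3$. It is standard at $x$. The surfaces $D\setminus\operatorname{int}B_1$ and $D\setminus\operatorname{int}B_4$ are both homeomorphic to $B_2$ minus an open disk. So some $s\in\mathrm{Map}(D)$ takes $B_1$ to $B_4$. The group $L=\langle V,s,\mathrm{Map}(P)\rangle$ then contains $\mathrm{Map}(B_4)$, and hence $\mathrm{Map}(B_2)$.

Fix a lasso $b$ in $B_2$. The lassos $a$ in $B_1$ with $T_{a\#b}\in L$ form a saturated set. It contains every lasso of $B_3$, with tether prolonged by $\eta'$, because then $a\#b\subset B_4$.

Since $B_3\cong B_1$, these lassos represent all the nonseparating and small orbits. They also include a lasso parallel to $\partial B_3$, so the triple given by $P'$ yields a lasso parallel to $\partial B_1$. By $(**)$, $T_{a\#b}\in L$ for all $a$.

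By Lemma 5.2, $L$ contains all Dehn twists. Lemmas 3.1 and 5.1 finish the proof. ∎

### Completing the proof

Assume (a), (b) and (c). Let $V\le G$ be an open subgroup, and use the decomposition (1). By Lemma 5.5, adjoining finitely many elements to $V$ gives a group $L$ containing $\mathrm{Map}(\Pi)$ and every $\mathrm{Map}(D_i)$.

The image of $L$ in $\mathrm{Homeo}(E)$ contains $H$. By Proposition 3.2 and Lemma 5.1, it remains to obtain all Dehn twists by adjoining finitely many more elements.

**Case 1: no planar $x_i$ has $\Sigma\cup\hat O_i$ simply connected.** By (c) and Lemma 5.4, every $D_i$ is finitely spanned. For each pair of blocks fix an arc $\eta$, and adjoin the twists $T_{a\#b}$ with $a$ and $b$ in the finite spanning sets.

Apply Lemma 5.3 first to $a$ and then to $b$, and conjugate by $\mathrm{Map}(\Pi)$. This gives all the twists $T_{a\#b}$. Lemma 5.2 then gives all Dehn twists.

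**Case 2: after reindexing, $x_1$ is planar and $\Sigma\cup\hat O_1$ is simply connected.** Then $\Sigma$ is planar and $E\setminus\hat O_1$ has at most one point, so $n\le2$. If $n=1$, every curve is isotopic into $D_1$, and we are done.

If $n=2$, then $Y_2=\{x_2\}$. So $x_2\notin O_2$ and $O_2\subset O_1$. By (a), $O_2$ is cocompact, say with witness $w$. Collapse the annulus $\Pi$ to a curve $\alpha$.

Among curves separating $x_1$ from $x_2$, call $\beta'$ a *successor* of $\beta$ if it lies on the $x_2$-side of $\beta$ and the ends between them have type $w$. The group $\mathrm{Map}(D_2)$ is transitive on the successors of $\alpha$. Adjoin one class that fixes $x_1$ and $x_2$ and takes $\alpha$ to a successor.

By induction, the enlarged group carries $D_1$ onto the $x_1$-side of any iterated successor of $\alpha$. Every compact set lies on such a side. Indeed, any compact open subset of $A_2\setminus\{x_2\}$ can be enlarged near $x_2$ to one of type $kw$. So the enlarged group contains all Dehn twists.

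Thus $G$ has (F), and Theorem A is proved. ∎

**Proof of Corollary C.** By Lemma 2.2, $n=1$. No other end has the type of $x$, so $O_1=E\setminus\{x\}$. Conditions (a) and (b) hold trivially, and (c) applies exactly when the genus is finite and positive.

In that case, [JM, Corollary 5.1] gives a neighborhood $\Sigma_0$ of $x$ that is carried into any smaller neighborhood of $x$ by a homeomorphism of $\Sigma$. (That result does not depend on [JM, Lemma 6.1].) Taking complements shows that the ends outside $\Sigma_0$ represent a universal element. So $O_1$ is cocompact, and (c) reduces to finite generation of $K_0(O_1)$. ∎

## 6. Proof of Theorem B

Suppose $w\in M(O)$ is universal. Call $a$ *large* if $a\ge w$. The next argument goes back to Cuntz [Cu].

**Lemma 6.1.** Each class in $K_0(O)$ has exactly one large representative in $M(O)$.

*Proof.* If $a$ and $b$ are large, then $a+w\le w\le b$. So $a+c=b$ for some large $c$. A nonempty commutative semigroup with this property is a group.

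This group maps onto $K_0(O)$, since $[a]=[a+w]-[w]$. It maps injectively, since $a+c=b+c$ implies $a+(c+w)=b+(c+w)$, and $c+w$ is large. ∎

**Proposition 6.2.** If $\Sigma$ is bipolar, the kernel of $\Phi:G_0\to K_0(O)$ is CB. Hence $G$ is locally CB and coarsely equivalent to $K_0(O)$.

*Proof.* Consider curves separating $x_1$, on the left, from $x_2$, on the right. Both sides of such a curve $\beta$ are standard blocks. Let $\mathsf L(\beta)$ and $\mathsf R(\beta)$ be the groups supported on its left and right sides.

For $\beta$ to the right of $\alpha$, call the region $[\alpha,\beta]$ *neutral* if its end set is large and has class $0$. Neutral regions all have genus $0$, or all have infinite genus. By Lemma 6.1 they are all homeomorphic, and any region extends to the right to a neutral one.

Given $V_K\le G_0$, choose a neutral region $[\alpha,\alpha']$ containing $K$. Choose $t\in G_0$ with $t\alpha=\alpha'$. Then $\mathsf L(\alpha')\le tV_Kt^{-1}$ and $\mathsf R(\alpha)\le t^{-1}V_Kt$.

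Suppose $\Phi(g)=0$. Choose $\beta$ so far to the right that $[g\alpha,\beta]$ has a large end set, and such that $[\alpha,\beta]$ is neutral. Since $\Phi(g)=0$, the region $[g\alpha,\beta]$ is neutral too.

So some $\ell\in\mathsf L(\beta)$ agrees with $g$ on the left of $\alpha$, and $\ell^{-1}g\in\mathsf R(\alpha)$. Also some $r\in\mathsf R(\alpha)$ takes $\alpha'$ to $\beta$, so $\mathsf L(\beta)=r\mathsf L(\alpha')r^{-1}$. Hence
$$g\in\mathsf R(\alpha)\,\mathsf L(\alpha')\,\mathsf R(\alpha)\subset t^{-1}V_Kt^2V_Kt^{-2}V_Kt .$$
Thus the open normal subgroup $\ker\Phi$ is CB. The remaining assertions follow from the facts in Section 2. ∎

Together with (M2), this proves all of Theorem B except the necessity of its condition.

So suppose $G$ is CB. By (M3) the genus is $0$ or $\infty$. Take a frame and the decomposition (1). If $n=1$, then $E$ is self-similar by Lemma 2.1(2).

**The case $n\ge3$ is impossible.** By (M3), some image $f\Pi$ lies in some $D_i$. Then all but one of the blocks $fD_j$ lie in $D_i$. So $A_i$ contains two of the sets $Y_j$, a contradiction.

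Now let $n=2$.

**We have $O_1=O_2=E\setminus\{x_1,x_2\}$, and $x_1,x_2$ are both planar or both nonplanar.** If some homeomorphism interchanges $\hat O_1$ and $\hat O_2$, this follows from the proof of Lemma 2.2. So assume that $Y_1$ and $Y_2$ are invariant.

Let $K$ be a compact connected subsurface having $D_2$ as a complementary block, and choose $f$ with $fK\cap K=\emptyset$. Then $fK\subset D_2$ or $K\subset fD_2$. Otherwise $D_2$ and $fD_2$ would be disjoint, although both have $Y_2$ among their ends. So some image of $K$ lies in $D_2$.

If $|Y_1|\ge2$, take $K$ to be a pair of pants whose other two complementary blocks both have ends in $Y_1$. An image of $K$ in $D_2$ has two complementary blocks inside $D_2$, and one of them has an end in $Y_1$. This is impossible. So $Y_1=\{x_1\}$, and by symmetry $Y_2=\{x_2\}$. This gives the first assertion.

If $x_1$ were nonplanar and $x_2$ planar, a $K$ of positive genus would give a contradiction. The reverse case is symmetric.

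**The genus condition holds.** If both $x_i$ are planar, all ends are planar, so the genus is finite and hence $0$. Suppose both are nonplanar and every end in $O$ is planar. Then $\Sigma\cup O$ is a surface with two ends, both nonplanar. Its genus flux, defined as in Lemma 5.1, gives a continuous homomorphism $G_0\to\mathbb Z$ that is nonzero on a handle shift. This is impossible, since $G_0$ is CB.

**There is a universal element.** Write $G_0=(FV)^k$, where $V$ is the stabilizer of $A_1$ and $F$ is finite. Every set $gA_1\triangle A_1$ with $g\in G_0$ is covered by $k$ copies of sets $fA_1\triangle A_1$ with $f\in F$. Every element of $M(O)$ occurs as some $gA_1\triangle A_1$. So $k\sum_{f\in F}[fA_1\triangle A_1]$ is universal.

Thus $\Sigma$ is bipolar, and $K_0(O)$ is finite by Proposition 6.2. ∎

## 7. Prescribing the Grothendieck group

**Theorem 7.1.** For every countable abelian group $\Gamma$ there is a compact metrizable zero-dimensional space $W$ that contains a copy of $W\sqcup W$ and has $K_0(W)\cong\Gamma$.

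Ketonen [Ke] proved that every countable commutative semigroup embeds in the monoid of such spaces. This yields an embedding of $\Gamma$ in some $K_0(W)$, whereas we need an isomorphism. The idea of encoding a measure in a homeomorphism type comes from that theory [Ke, Pi]. The proof below is self-contained.

### Step 1: a measure on a Cantor set

Choose a countable free abelian group $F$ and a surjection $\pi:F\to\Gamma$ whose kernel $R$ has rank at least $2$. Embed $F$ in $\mathbb R$. Then every coset of $R$ is dense in $\mathbb R$.

Let $S\subset[0,1]$ be the middle-thirds set. Label each component $J$ of $\mathbb R\setminus S$ by an element $\gamma_J\in\Gamma$. Do this so that every neighborhood of every point of $S$ contains components with every label. Put
$$Q=\bigcup_J\bigl(J\cap\pi^{-1}(\gamma_J)\bigr).$$

Fix $q_-<0$ and $q_+>1$ in $Q$. The finite unions of intervals $[p,q)\subset[q_-,q_+)$ with $p,q\in Q$ form a countable atomless Boolean algebra. Identify it with the algebra of clopen sets of its Stone space $C$, which is a Cantor set. Lebesgue measure $\mu$ takes values in $F$ on this algebra.

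Call an element of the algebra *heavy* if it meets $S$, and *light* otherwise. Light sets have measure in $R$.

**(i)** *If $r\in R$ and $0<r<\mu(U)$, then $U$ contains a light set of measure $r$.*

Since $S$ is closed and null, $U$ contains finitely many disjoint light intervals of total length greater than $r$. Take them in order, and shorten the last one needed. Its new endpoint lies in $Q$.

**(ii)** *If $U$ is heavy, $a\in F$ and $0<a<\mu(U)$, then $U$ splits into two heavy sets, one of measure $a$.*

By the choice of labels there is a heavy interval $[p,q)\subset U$ such that $q-p<a$, $\pi(q-p)=\pi(a)$, and $U\setminus[p,q)$ is heavy. Enlarge it by a light set, using (i).

**(iii)** *Two heavy sets of equal measure are related by a measure-preserving homeomorphism.*

Call two sets matched if they have equal measure and are both heavy or both light. By (i) and (ii), any splitting of one of two matched sets is matched by a splitting of the other. Vaught's back-and-forth argument now gives a measure-preserving isomorphism of their countable clopen algebras.

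### Step 2: making the measure topological

Given compact zero-dimensional metrizable spaces $N^1,N^2,\dots$ and points $z_k\in C$, *attaching* $N^k$ at $z_k$ means forming the closed subspace
$$(C\times\{\infty\})\cup\bigcup_k(\{z_k\}\times N^k)\subset C\times\Bigl(\bigsqcup_kN^k\Bigr)^+ .$$
Here $+$ denotes the one-point compactification. For clopen $U\subset C$, let $\tilde U$ be its preimage under the projection to $C$. Every clopen set $B$ agrees with $\widetilde{B\cap C}$ outside finitely many attached pieces.

For $m\ge1$, let the *marker* $N_m$ be the ordinal space $[0,\omega^m]$ with its last point identified with a point of a Cantor set.

In any space, consider the set of points that are limits of isolated points and have no countable neighborhood. An *$m$-point* is an isolated point of this set that has Cantor–Bendixson rank $m$ in the closure of the isolated points of the space. This is a local topological notion. The marker $N_m$ has exactly one $m$-point, and no $k$-point for $k\ne m$.

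Define homomorphisms $c_m:F\to\mathbb Z$ by $c_m(b)=\lfloor mb\rfloor$ for $b$ in a fixed basis. Then $c_m(a)/m\to a$ for every $a\in F$.

By refining slowly, choose clopen partitions $\mathcal P_m$ of $C$, for $m\ge m_0$, such that:

* each clopen set is a union of pieces of $\mathcal P_m$ for all large $m$;
* $c_m(\mu(P))\ge1$ for all $P\in\mathcal P_m$.

For each $m\ge m_0$ and $P\in\mathcal P_m$, attach $c_m(\mu(P))$ copies of $N_m$ at a point of $P$. Call the resulting space $X$.

No point of $C$ is an $m$-point, since each is a limit of distinguished points of markers. So for large $m$, the set $\tilde U$ has exactly $c_m(\mu(U))$ $m$-points. Hence for every clopen $B\subset X$,
$$\mu(B\cap C)=\lim_{m\to\infty}\frac{\#\{m\text{-points of }B\}}{m}. \tag{2}$$

**(iv)** *If $U$ and $V$ are heavy and have equal measure, then $\tilde U$ and $\tilde V$ become homeomorphic after finitely many markers are deleted from each.*

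Take $h:U\to V$ from (iii). For large $m$, choose clopen partitions $\mathcal Q_m$ of $U$ with mesh tending to $0$. Refine them so slowly that $P$ and $hP$ are unions of pieces of $\mathcal P_m$ for each $P\in\mathcal Q_m$.

Then $P$ and $hP$ carry the same number of copies of $N_m$. Match these copies, and delete the markers with small $m$. Since the meshes tend to $0$, this extends $h$ to a homeomorphism.

### Step 3: absorbing the light sets

Let $\mathcal J$ be the countable family of nonempty clopen sets $B\subset X$ with $B\cap C$ light, possibly empty. It contains the markers. At each eventually zero sequence of $T=\{0,1\}^{\mathbb N}$, attach infinitely many copies of each member of $\mathcal J$. Call the result $\Omega$.

A clopen subset of $\Omega$ missing $T$ is a finite disjoint union of copies of members of $\mathcal J$.

A clopen subset meeting $T$ is homeomorphic to $\Omega$. Indeed, its intersection with $T$ is homeomorphic to $T$ by prefix replacement, which preserves eventually zero sequences. Adding or deleting finitely many members of $\mathcal J$ changes nothing.

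In particular $\Omega\cong\Omega\sqcup\Omega\cong\Omega\sqcup B$ for all $B\in\mathcal J$. With (i) and (iv), this gives
$$\tilde U\sqcup\Omega\cong\tilde V\sqcup\Omega\qquad\text{for heavy }U,V\text{ with }\pi\mu(U)=\pi\mu(V). \tag{3}$$

Put $W=X\sqcup\Omega$. For clopen $B\subset W$, put $\nu(B)=\pi\mu(B\cap C)$, where $C$ is the base of the summand $X$. This function is additive.

We claim that $\nu$ agrees on homeomorphic clopen sets. After subdividing, we may assume that each of the two sets lies in $X$ or in $\Omega$.

* If both lie in $X$, use (2).
* If both lie in $\Omega$, both values are $0$.
* Suppose $B\subset X$ has a copy in $\Omega$. The copy has only finitely many $m_0$-points, so it misses $T$. It is therefore a finite disjoint union of copies of members of $\mathcal J$. By (2), $\mu(B\cap C)\in R$, so both values are $0$.

Thus $\nu$ defines a homomorphism $K_0(W)\to\Gamma$.

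Conversely, put $e(\gamma)=[\tilde U]$ for any heavy $U$ with $\pi\mu(U)=\gamma$. By (3), this does not depend on $U$. By (ii), there are disjoint heavy sets with any two prescribed values. So $e$ is defined on all of $\Gamma$ and is a homomorphism.

The map $e$ is onto, because $\Omega$ and the members of $\mathcal J$ have class $0$. Since $\nu e=\mathrm{id}$, we get $K_0(W)\cong\Gamma$.

Finally, choose disjoint heavy sets $U_1,U_2$ with $\pi\mu(U_i)=\pi\mu(C)$. By (3), $\tilde U_i\sqcup\Omega\cong W$. Since $\Omega\cong\Omega\sqcup\Omega$, the space $W$ contains a copy of $W\sqcup W$. ∎

## 8. Proof of Theorem D

Take $W$ from Theorem 7.1. Its type is universal in $M(W)$.

In part (1), let $E$ be the two-point compactification of $O=W\times\mathbb Z$. In part (2), let $E$ be the one-point compactification of $O=W\times\mathbb N$. All ends are planar. In both cases $M(O)=M(W)$, and $O\subset O(x)$ for each added point $x$.

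No neighborhood of an added point has a copy in $O$. Such a copy would give $u\in M(W)$ with $u+a=u$ for all $a$, forcing $\Gamma=0$. Hence $O(x)=O$ for each added point, and the added points are the points of a frame.

### Part (1)

Let $\Sigma_\Gamma$ be the planar surface with end space $E$. It is bipolar, so Proposition 6.2 gives the first assertion. It is not self-similar, because a copy of $E$ must contain both added points.

**It is not telescoping.** That notion [MR, Definition 3.3] requires two ends with disjoint neighborhoods $V_1,V_2$ as follows. For all smaller neighborhoods $V_i'$, there are homeomorphisms with
$$f_i(V_i')\supset\Sigma\setminus V_{3-i},\qquad h_i(V_i')=V_i,\qquad h_i(V_{3-i})=V_{3-i}.$$
The sets $f_1(V_1')$ and $f_2(V_2')$ together contain all ends, so the two ends must be the added points. The map $h_1$ then shows that the end set of $V_1\setminus V_1'$ always has class $0$. This would force $\Gamma=0$.

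**It has finite rank and is not of limit type.** Both limit type and infinite rank [MR, Definitions 6.2 and 6.5] involve a nonempty closed set $Z\subset E$, invariant under a finite-index subgroup, and an open neighborhood $U$ of $Z$.

* Limit type requires clopen sets $U=U_0\supset U_1\supset\cdots$ with intersection $Z$, and distinct equivalence classes of ends $E(z_k)$ that meet $E\setminus U$ and miss $U\setminus U_k$. Let $\Theta$ be the set of subsequential limits of sequences $y_k\in E(z_k)$.
* Infinite rank requires an infinite class $E(z)$ that accumulates in $E\setminus U$ but nowhere in $U\setminus Z$. Let $\Theta$ be its set of accumulation points.

In either case $\Theta$ is invariant, meets $E\setminus U$, and misses $U\setminus Z$. It also meets $O$, since $W\times\{0\}$ contains infinitely many points of every class in $O$.

Some nonzero power of the shift of $W\times\mathbb Z$ preserves $Z$. So $Z$ contains an added point, and it contains both if it meets $O$. It follows that $\Theta$ meets $O\setminus Z$. Iterating that power of the shift, or its inverse, carries such a point into $U\setminus Z$. This is a contradiction.

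### Part (2)

Let $\Sigma$ have genus $g$ and end space $E$. The added point $x$ is the unique maximal end. By Corollary C, it only remains to prove that $G$ is locally CB.

Choose disjoint planar blocks $B_1$ and $B_2$ whose end sets partition $E$, where $B_2$ has end set $W\times\{0\}$. Then $V=\mathrm{Map}(B_1)\mathrm{Map}(B_2)$ is an open subgroup.

Let $K$ be any compact subsurface. By Lemma 6.1, there is a block $B_1'$, standard at $x$ and disjoint from $K$, such that the ends outside $B_1'$ form a copy of $W$. So some homeomorphism $f_1$ of $\Sigma$ takes $B_1$ to $B_1'$. By Lemma 2.1, some homeomorphism $f_2$ takes $B_2$ into $B_1'$. Therefore
$$V\subset f_1^{-1}V_Kf_1\,f_2^{-1}V_Kf_2 ,$$
and $V$ is CB. ∎
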